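\documentclass[12pt,aps,pre,preprint]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Universal bound on the stiffness jump in nematics with competing higher-order couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional $XY$ models with an arbitrary finite set of nonnegative higher-order couplings are studied by rigorous methods. It is proved that in a $d$-fold nematic phase, defined by a nonzero helicity modulus $\Upsilon$ and a bounded free energy of domain walls of angle $2\pi/d$, one has $\Upsilon\geq 2d^2T/\pi$. This is $d^2$ times the Nelson-Kosterlitz value. The bound is nonperturbative and holds also when the nematic term competes with couplings of lower symmetry. For the model with only biquadratic and bicubic terms we prove that the magnetic phase and both nematic phases seen in simulations exist, and that magnetic quasi-long-range order is equivalent to the coexistence of the two nematic orders. In explicit ranges of the coupling ratio the helicity modulus jumps from zero to at least $8T/\pi$ or $18T/\pi$. We also show that the spin-wave exponent, evaluated with the true helicity modulus, is a lower bound on the correlation exponent at every temperature.
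\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional $XY$ model, ${\mathcal H}_1=-J_1\sum_{\langle i,j\rangle}\cos\phi_{i,j}$ with $\phi_{i,j}=\phi_i-\phi_j$, acquires quasi-long-range order (QLRO) through the Berezinskii-Kosterlitz-Thouless (BKT) transition~\cite{bere,kost}. The signature of this transition is a jump of the helicity modulus $\Upsilon$ from zero to $2T/\pi$~\cite{nels}. In the nematic model ${\mathcal H}_q=-J_q\sum_{\langle i,j\rangle}\cos(q\phi_{i,j})$ the elementary vortices have charge $1/q$, and rescaling the angles turns the jump into $2q^2T/\pi$.

When several such terms compete, the rescaling is no longer possible and fractional vortices are attached to domain walls. Korshunov~\cite{kors} and Lee and Grinstein~\cite{lee} argued that ${\mathcal H}_1+{\mathcal H}_2$ retains a nematic phase, in which the walls have no tension. Simulations of ${\mathcal H}_1+{\mathcal H}_q$ support both this picture and the enhanced jump~\cite{pode,hubs,cano}. \v{Z}ukovi\v{c} and Kalagov~\cite{zuko} studied the purely nematic model ${\mathcal H}_2+{\mathcal H}_3$ by Monte Carlo simulation and a spin-wave approximation. They found a magnetic QLRO phase between a twofold and a threefold nematic phase, with all the boundaries apparently meeting at one point.

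Most rigorous results concern ${\mathcal H}_1$. Its QLRO phase was established in Refs.~\cite{froh,vel}, and a discontinuity of the stiffness in Ref.~\cite{chay}. A recent preprint~\cite{oai} obtains, in the dual height language, the sharp alternative $\Upsilon=0$ or $\Upsilon\geq 2T/\pi$, equality at the transition, and the correlation exponent $T/(2\pi\Upsilon)$. It relies on a representation of the cosine weight by discrete Gaussian chains. With higher-order couplings, power-law upper bounds on correlations are known~\cite{mcbr,gagn}. Pfister~\cite{pfis} and Plaga~\cite{plag} proved that ${\mathcal H}_1+{\mathcal H}_2$ has a nematic regime. Plaga also related slow nematic decay to height delocalization for nonnegative combinations of powers of $\cos\phi_{i,j}$, a class that does not contain ${\mathcal H}_2+{\mathcal H}_3$. To our knowledge the enhanced jump has not been proved for any model with competing terms.

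Here we treat all finite sums $\sum_q{\mathcal H}_q$ with $J_q\geq0$. We prove that, whenever domain walls of angle $2\pi/d$ have bounded free energy,
\begin{equation}
\label{main}
\Upsilon=0\qquad\text{or}\qquad\Upsilon\geq\frac{2d^2}{\pi}\,T .
\end{equation}
The condition on the walls is verified above explicit temperatures, so that for ${\mathcal H}_2+{\mathcal H}_3$ we obtain unconditional statements about the phases and their jumps. The proof is a rigorous form of the energy-entropy argument of Kosterlitz and Thouless, which also underlies the case $d=1$ in Ref.~\cite{oai}. For $d\geq2$ one must count the positions of a fractional vortex without giving tension to its wall. We do this by constraining the spins only on the boundaries of sparse islands, between which the wall can pass.

\section{Model and Methods}

On the square lattice we consider
\begin{equation}
\label{ham}
{\mathcal H}=-\sum_{\langle i,j\rangle}\sum_{q\geq1}J_q\cos(q\phi_{i,j}),\qquad J_q\geq0,
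\end{equation}
with finitely many nonzero couplings. We put $\beta=1/T$ and $J^{\rm eff}=\sum_qq^2J_q$. The model of Ref.~\cite{zuko} has $J_2=J$ and $J_3=1-J$. The correlation functions $g_k(x)=\langle\cos k(\phi_0-\phi_x)\rangle$ are taken in the infinite-volume limit with free boundary conditions.

Let $T_{\rm BKT}>0$ be the transition temperature of ${\mathcal H}_1$ with $J_1=1$. For $T\leq T_{\rm BKT}$ the correlation function of that model is at least $1/(8|x|)$~\cite{vel}. Ginibre's inequality~\cite{gini} allows us to drop all couplings but one, so in the model~(\ref{ham})
\begin{equation}
\label{xy}
g_q(x)\geq\frac{1}{8|x|}\qquad\text{if }T\leq T_{\rm BKT}J_q .
\end{equation}

A region $\Omega$ is a finite union of plaquettes. Bonds on its boundary count with weight $1/2$, so that energies add when regions are glued. Let $Z_\Omega[f]$ be the partition function with the boundary spins fixed to $f$, and let
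\begin{equation}
F_\Omega[f]=-\ln\big(Z_\Omega[f]/Z_\Omega[0]\big).
\end{equation}
For $\Omega=[0,L]^2$ we write $F_L$. The helicity modulus is the response to a uniform twist of the boundary,
\begin{equation}
\label{hel}
\kappa_L=\frac{d^2}{dt^2}F_L[tx_1/L]\Big|_{t=0},\qquad
\frac{\Upsilon}{T}=\kappa=\lim_{L\to\infty}\kappa_L .
\end{equation}
The existence of the limit is shown below.

\subsection{Correlation inequalities}

Take finitely many angles $\phi$, linear forms $\chi_\alpha(\phi)$ with integer coefficients, couplings $K_\alpha\geq0$ and real phases $a_\alpha$. Put
\begin{equation}
Z(a)=\int d\phi\,\exp\sum_\alpha K_\alpha\cos\big(\chi_\alpha(\phi)+a_\alpha\big),\qquad
F(a)=-\ln\frac{Z(a)}{Z(0)} .
\end{equation}
The function $F$ is even. Its Hessian at zero is the quadratic form $Q(b)=\partial_t^2F(tb)|_{t=0}$. A \emph{constraint} is a condition $\chi(\phi)=0 \bmod 2\pi$, where $\chi$ is an integer form that may involve additional angles. It is obtained by adding a term $K\cos\chi$ and letting $K\to\infty$.

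Part (a) of the following lemma is due to Ginibre~\cite{gini} and to Messager, Miracle-Sol\'e and Pfister~\cite{mmp}. The other parts are analogues of an inequality of Regev and Stephens-Davidowitz for lattice Gaussians~\cite{rsd}, which was applied to the BKT problem in Refs.~\cite{ahps,oai}.

\begin{lemma}
\label{ineq}
(a) $F(a)$ is nonnegative. The quantities $F(a)$, $Q(b)$ and the averages $\langle\cos\chi\rangle$ at $a=0$ do not decrease when a coupling is increased, a term is added, or a constraint is imposed.

(b) $F(a+b)+F(a-b)\leq2F(a)+2F(b)$.

(c) $\partial_t^2F(a+tb)\leq Q(b)$, and $\sqrt{F(a+b)}\leq\sqrt{F(a)}+\sqrt{Q(b)/2}$.

(d) $g_k^2g_l^2\leq g_{k+l}\,g_{k-l}$.
\end{lemma}

\begin{pf}
For two replicas, the substitution $\phi=\sigma+\tau$, $\phi'=\sigma-\tau$ preserves the uniform measure.

(a) The statement on averages is Ginibre's inequality. With $A_\alpha=\chi_\alpha(\sigma)+a_\alpha/2$ and $B_\alpha=\chi_\alpha(\tau)+a_\alpha/2$ we have
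\[
Z(a)Z(0)\frac{\partial F(a)}{\partial K_\gamma}
=\int d\sigma\,d\tau\;2\sin A_\gamma\sin B_\gamma\,
\exp\sum_\alpha2K_\alpha\cos A_\alpha\cos B_\alpha .
\]
Expanding the exponential gives a sum of squares with nonnegative coefficients. Thus $F$ is monotone, and it vanishes when all $K_\alpha=0$. Monotonicity passes to $Q(b)=\lim_{t\to0}2F(tb)/t^2$.

(b) The same expansion shows that
\[
{\mathcal B}(a,b)\equiv Z(a+b)Z(a-b)=\int d\sigma\,d\tau\,
\exp\sum_\alpha2K_\alpha\cos(\chi_\alpha(\sigma)+a_\alpha)\cos(\chi_\alpha(\tau)+b_\alpha)
\]
is a positive semidefinite kernel. The Cauchy-Schwarz inequality at the points $(a\pm b)/2$ reads $Z(a)^2Z(b)^2\leq Z(a+b)Z(a-b)Z(0)^2$.

(c) The first bound is the infinitesimal form of (b). It gives $0\leq F(a+tb)\leq F(a)+tF'+t^2Q(b)/2$ for all real $t$, where $F'$ is the derivative at $t=0$. Hence $F'^2\leq2F(a)Q(b)$, and $t=1$ gives the second bound.

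(d) Insert $e^{im(\sigma_0-\sigma_x)}e^{im'(\tau_0-\tau_x)}$ into the integral ${\mathcal B}(0,0)$. The result is a positive semidefinite kernel in $(m,m')$. It equals $Z(0)^2g_kg_l$ at $(k+l,k-l)$ and $Z(0)^2g_m$ at $(m,m)$. Apply the Cauchy-Schwarz inequality and take the infinite-volume limit.
\end{pf}

In particular $F(a+b)\leq2F(a)+2F(b)$, and by induction $F(ka)\leq k^2F(a)$ and $g_k\geq g_1^{k^2}$ for integer $k$.

For the model~(\ref{ham}), $\alpha$ labels a bond and a harmonic. We write $F_\Omega(a)$ and $Q_\Omega(a)$ when the boundary spins of $\Omega$ are fixed to zero. If $f$ is extended in any way to the interior, a shift of the spins gives $F_\Omega[f]=F_\Omega(a)$ with $a_{ij,q}=q(f_i-f_j)$. Fixing a shifted spin to zero is a constraint. Therefore, if $\Omega$ is cut into regions $\Omega_r$,
\begin{equation}
\label{cut}
F_\Omega(a)\leq\sum_rF_{\Omega_r}(a),\qquad Q_\Omega(a)\leq\sum_rQ_{\Omega_r}(a).
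\end{equation}
Cutting into plaquettes gives
\begin{equation}
\label{bare}
F_\Omega[f]\leq\frac{\beta J^{\rm eff}}{2}\sum_{\langle i,j\rangle}(f_i-f_j)^2 .
\end{equation}

\subsection{Spin waves}

Cutting a box into cells of side $\ell$ and leftover plaquettes gives $\kappa_L\leq\kappa_\ell+O(\ell/L)$. Hence the limit in Eq.~(\ref{hel}) exists, and
\begin{equation}
\label{inf}
\kappa=\inf_L\kappa_L\leq\kappa_1=\beta J^{\rm eff}.
\end{equation}
As a function of the couplings $\beta J_q$, $\kappa$ is therefore nondecreasing and upper semicontinuous. By square symmetry, the boundary condition $s\cdot x$ on a cell of side $\ell$ has $Q=\kappa_\ell\ell^2|s|^2$. The next two lemmas show that $\kappa$ controls slowly varying twists at any temperature. For ${\mathcal H}_1$, corresponding statements are proved in Ref.~\cite{oai}.

\begin{lemma}
\label{smooth}
Let $U$ be a finite union of unit squares and let $u$ be a Lipschitz function on $U$, possibly multivalued with branches differing by constants. On the region $LU$ put $a^u_{xy,q}=q[u(x/L)-u(y/L)]$, using a branch that is continuous along the bond. Then
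\[
\limsup_{L\to\infty}Q_{LU}(a^u)\leq\kappa\int_U|\nabla u|^2 .
\]
\end{lemma}

\begin{pf}
Apply Eq.~(\ref{cut}) with cells of fixed side $\ell$. The $O(\ell L)$ leftover plaquettes contribute $O(L^{-2})$ each. The contribution of the cell containing $Lz$, multiplied by $(L/\ell)^2$, is uniformly bounded. It tends to $\kappa_\ell|\nabla u(z)|^2$ wherever $u$ is differentiable, that is, almost everywhere. Use dominated convergence and then let $\ell\to\infty$.
\end{pf}

\begin{lemma}
\label{gauss}
For every $e\in\mathbb{Z}^2$ and every real $t$, the function $\Phi_L(t)=F_L[t\,e\cdot x/L]$ tends to $\kappa|e|^2t^2/2$ as $L\to\infty$.
\end{lemma}

\begin{pf}
Divide $[0,3L]^2$ into nine cells $c$ of side $L$. Let $h$ be the piecewise bilinear function on $[0,3]^2$ that equals $e\cdot z$ at the four interior integer points and vanishes at the other integer points. Then $h(z)=e\cdot z$ on the central square, and $Lh(x/L)$ is an integer at every site on a cell boundary.

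For the boundary twist $t\,e\cdot x/L$, introduce an angle $s$ and impose on all cell boundaries the constraints
\[
\phi_x-t\,e\cdot x/L=sLh(x/L).
\]
Add the term $L^2\cos s$, and put $X=Ls\in(-\pi L,\pi L]$. After integration over the cell interiors, $X$ has the weight
\[
\exp\Big\{-L^2[1-\cos(X/L)]-\sum_cF_c\big[Xh(x/L)+t\,e\cdot x/L\big]\Big\}.
\]
At $t=0$ this lies between $e^{-CX^2}$ and $e^{-2X^2/\pi^2}$, by Eq.~(\ref{bare}) and $F_c\geq0$. So the probability density of $X$ is bounded below on each bounded interval, uniformly for large $L$.

By Lemma~\ref{ineq}(a), the second derivative at $t=0$ of the constrained free energy is at least $9\kappa_{3L}|e|^2$. It equals $\langle\sum_c\partial_t^2F_c\rangle$ minus a variance. By Lemma~\ref{ineq}(c) each outer cell contributes at most $\kappa_L|e|^2$, and the central cell contributes $\Phi_L''(X)$. Thus
\[
\big\langle\kappa_L|e|^2-\Phi_L''(X)\big\rangle\leq9|e|^2(\kappa_L-\kappa_{3L})\to0 .
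\]
The averaged quantity is nonnegative by Lemma~\ref{ineq}(c). Hence $\Phi_L''\to\kappa|e|^2$ in $L^1$ on bounded intervals. Since $\Phi_L(0)=\Phi_L'(0)=0$, two integrations finish the proof.
\end{pf}

\subsection{Domain walls}

On the rectangle $[0,M]\times[-L,L+1]$, fix the boundary spins to $0$ for $x_2\leq0$ and to $2\pi/d$ for $x_2\geq1$. Let $W_d(M,L)$ be the resulting value of $F$. We say that \emph{walls of angle $2\pi/d$ are free} if
\begin{equation}
\label{free}
\sup_{R\geq1}\;\limsup_{L\to\infty}\;\max_{M\leq RL}W_d(M,L)<\infty .
\end{equation}
In words, a wall in a wide channel has a cost that does not grow with its length. For $d\geq2$, the nematic phase $N_d$ is the set of parameters at which Eq.~(\ref{free}) holds and $\Upsilon>0$.

A \emph{string} is an oriented path on the dual lattice. Its phases $a^{\rm str}$ equal $2\pi q/d$ on bonds crossing it from left to right, and vanish on bonds that do not cross it. Suppose that walls are free and that the string has at most five straight pieces. Suppose also that each piece has length at most $RL$ and is the axis of a rectangle of the above type, with $\lfloor L/4\rfloor$ in place of $L$, contained in $\Omega$. Then
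\begin{equation}
\label{string}
F_\Omega(a^{\rm str})\leq C_0\qquad\text{for }L\geq L_0(R),
\end{equation}
with $C_0$ independent of $R$. Indeed, by Eq.~(\ref{cut}) one piece costs at most $W_d+2\beta\sum_qJ_q$, where the second term accounts for its two end bonds. The pieces are combined by Lemma~\ref{ineq}(b).

\section{Results}

We begin by locating the free walls and relating them to correlations. Let $J'_d=\sum_{d\nmid q}J_q$ be the total strength of the couplings that compete with $d$-fold order, and put
\begin{equation}
\label{tstar}
T_2^*=\frac{2J'_2}{\ln(1+\sqrt2)},\qquad
T_3^*=\frac{3J'_3}{2\ln(1+\sqrt3)},\qquad
T_d^*=\frac{2J'_d}{\ln2}\quad(d\geq4).
\end{equation}

\begin{proposition}
\label{walls}
Let $d\geq2$ and $d\nmid k$.

(a) For $T>T_d^*$, walls of angle $2\pi/d$ are free and $g_k$ decays exponentially.

(b) At any temperature at which these walls are free, $g_k$ decays faster than every power.
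\end{proposition}

\begin{pf}
(a) The constraints $d\phi_x=0$ can only increase $W_d$ and $g_k$, so it suffices to treat the resulting $\mathbb{Z}_d$ model. Let $w(\phi_{i,j})$ be its bond weight and $w_0$ the minimum of $w$. Given the spins, open each bond that is not a boundary bond independently with probability $1-w_0/w$. Rotating an open cluster by $2\pi/d$ does not change the joint weight of spins and bonds.

For $d=2,3$ the spin model is the $d$-state Potts model. The open bonds form its random-cluster model, with $p=1-e^{-d\beta J'_d/(d-1)}<\sqrt d/(1+\sqrt d)$. For $d\geq4$ they are dominated by independent percolation with $p=1-e^{-2\beta J'_d}<1/2$. These models are subcritical~\cite{beff}. Hence the center of a box of radius $r$ is connected to its boundary with probability at most $e^{-cr}$, even under wired boundary conditions~\cite{dcrt}. Since $g_k(x)$ is at most the probability that $0$ and $x$ are connected, it decays exponentially.

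Now take the rectangle with zero boundary spins. Let $E$ be the event that no interior site of the row $x_2=0$ is connected to the boundary. By the FKG inequality, applied to the dominating model if $d\geq4$,
\[
{\rm Prob}(E)\geq(1-e^{-cL})^M\prod_{r\geq1}(1-e^{-cr})^2 .
\]
On $E$ no cluster touches both halves of the boundary. Rotating the clusters attached to the upper half produces the wall boundary condition, and changes only the weights of two boundary bonds. Thus $W_d\leq2\beta J'_d-\ln{\rm Prob}(E)$, which gives Eq.~(\ref{free}).

(b) Fix $R$. Consider the annulus between concentric squares of radii $r$ and $r+\lceil r/R\rceil$, and let $F(\theta)$ be the cost of rotating its inner boundary by $\theta$. A closed string of four pieces gives $F(2\pi/d)\leq C_0$ for large $r$. By Lemma~\ref{ineq}(b), $F(\theta+2\pi j/d)-j^2F(2\pi/d)$ is concave in the integer $j$. Comparison with $j=0$ and $j=d$ gives $F(\theta+2\pi j/d)\geq F(\theta)-d^2C_0$.

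The probability density proportional to $e^{-F(\theta)}$ is therefore at least $c_0=e^{-d^2C_0}$ times its average over the $d$ rotations. The $k$th Fourier coefficient of that average vanishes, so $|\langle e^{ik\theta}\rangle|\leq1-c_0$. At least $(R/2)\ln|x|-C_R$ consecutive annuli of this kind separate $0$ from $x$. Constrain the spins to be equal along each of their boundaries. The relative angles become independent, and $g_k(x)\leq C'_R|x|^{-c_0R/2}$. Here $R$ is arbitrary and $c_0$ does not depend on it.
\end{pf}

Next we relate the stiffness to the decay of correlations. The spin-wave approximation of Ref.~\cite{zuko} gives the exponent $k^2T/(2\pi J^{\rm eff})$. The following bound replaces $J^{\rm eff}$ by $\Upsilon\leq J^{\rm eff}$.

\begin{proposition}
\label{expo}
For all $T>0$ and $k\geq1$,
\[
\limsup_{|x|\to\infty}\frac{\ln g_k(x)}{\ln|x|}\leq-\frac{k^2T}{2\pi\Upsilon},
\]
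where the right side is $-\infty$ if $\Upsilon=0$. In particular, a power-law lower bound on any $g_k$ implies $\Upsilon>0$.
\end{proposition}

\begin{pf}
Let $\rho$ be a large integer. By interpolating a truncated logarithm, choose a continuous function $h$ with finitely many affine pieces and rational coefficients, equal to $1$ on $[-1,1]^2$ and to $0$ outside $(-\rho,\rho)^2$, such that $\int|\nabla h|^2=(2\pi+o(1))/\ln\rho$. Let $p$ be a common denominator of the coefficients.

Fix an integer $P$ and $\delta>0$. Divide the annulus between the squares of radii $L$ and $\rho L$ into cells of side $L/P$. Call a cell good if $h(x/L)$ is affine on it, and bad otherwise. Introduce angles $\theta$ and $s$, and impose $\phi_x=\theta+s\,pLh(x/L)$ on all cell boundaries and throughout the bad cells. Add the term $\delta(pL)^2\cos s$. The inner boundary of the annulus is then rotated relative to the outer one by $X=pLs$.

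Apply Lemma~\ref{gauss} in the good cells and expand the cosines in the bad ones. As $L\to\infty$, the weight of $X$ converges pointwise to $e^{-\Gamma X^2/2}$, where
\[
\Gamma=\delta+\kappa\int_{\rm good}|\nabla h|^2+\beta J^{\rm eff}\int_{\rm bad}|\nabla h|^2 .
\]
It is dominated by $e^{-2\delta X^2/\pi^2}$, so $\langle e^{ikX}\rangle\to e^{-k^2/(2\Gamma)}$.

Surround both $0$ and $x$ by such annuli with $L=P\rho^j$, $j\geq0$, up to radius $|x|/4$. Constrain the spins to be equal inside each innermost square, and also outside the two outermost squares. There are $2\ln|x|/\ln\rho+O(1)$ annuli, and their variables $X$ are independent. By Lemma~\ref{ineq}(a), the upper limit in the statement is at most $-k^2/(\Gamma\ln\rho)$. Let $P\to\infty$, which removes the bad cells, then $\delta\to0$, and finally $\rho\to\infty$.
\end{pf}

We now turn to the vortices. For even $L$, number the boundary sites of $[0,L]^2$ counterclockwise by $j=0,\dots,4L-1$, starting at the middle of the bottom side. For an integer $n$ put
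\begin{equation}
f_n(j)=\frac{2\pi n}{d}\,\frac{j}{4L},\qquad z_L(n)=e^{-F_L[f_n]}\in(0,1].
\end{equation}
Thus $z_L(n)$ is the fugacity of a vortex of charge $n/d$ at scale $L$. If the charge is fractional, $f_n$ has a discontinuity on the \emph{closing bond} between $j=4L-1$ and $j=0$. This is where the wall leaves the box.

\begin{lemma}
\label{rare}
If $\kappa>0$, then $z_L(n)\to0$ as $L\to\infty$ for every $n\neq0$.
\end{lemma}

\begin{pf}
Let $\psi$ be the boundary condition equal to $2\pi nx_1/L$ on the bottom side and to $0$ modulo $2\pi$ on the other sides. It has the same integer winding as $d\,f_n$. Their difference therefore has a real-valued extension with gradients $O(1/L)$. By Eq.~(\ref{bare}) and Lemma~\ref{ineq}(b),
\[
F_L[\psi]\leq2d^2F_L[f_n]+C_n .
\]
For an integer $R\geq2$, impose $2\pi nx_1/L$ on the boundary of $[0,RL]^2$. Cut this box into cells of side $L$, fixing the spins on all cuts to zero. The bottom cells have the boundary condition $\psi$, the top cells have its mirror image, and the others have zero. Lemma~\ref{gauss} and Eq.~(\ref{cut}) give
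\[
\frac{\kappa}{2}(2\pi nR)^2\leq2R\,\liminf_{L\to\infty}F_L[\psi].
\]
Since $R$ is arbitrary, $F_L[\psi]\to\infty$, and hence $F_L[f_n]\to\infty$.
\end{pf}

\begin{theorem}
\label{jump}
In the model~(\ref{ham}), at any temperature at which walls of angle $2\pi/d$ are free, either $\Upsilon=0$ or $\Upsilon\geq2d^2T/\pi$.
\end{theorem}

\begin{pf}
Assume $\kappa>0$. We shall prove that, as the integer $R$ tends to infinity,
\begin{equation}
\label{flow}
\liminf_{L\to\infty}\frac{z_{RL}(1)}{z_L(1)}\geq R^{\,2-\pi\kappa/d^2-o(1)} .
\end{equation}
If $\kappa<2d^2/\pi$, the right side exceeds $2$ for some $R$. Then $z_{R^jL}(1)\geq2^jz_L(1)$ for a large even $L$ and all $j$, which contradicts $0<z\leq1$. So it suffices to prove Eq.~(\ref{flow}).

\emph{Step 1: islands.} Put $m=\lceil\ln R\rceil$. The islands are the squares $L(v+[0,1]^2)$ with $v\in m\mathbb{Z}^2$ that lie in $[RL/3,2RL/3]^2$. Their number is $N=R^{2-o(1)}$. The sea $S$ is the box $[0,RL]^2$ with the interiors of the islands removed.

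On the boundary of each island impose the constraints
\[
\phi_j=\theta_v+js_v\quad(0\leq j<4L),\qquad 4dL\,s_v=0\bmod2\pi,
\]
and add the term $L^2\cos s_v$. The boundary spins of the island then equal $\theta_v+f_{n_v}$, with a free angle $\theta_v$ and an integer $-2dL<n_v\leq2dL$. The added term gives $n_v=n$ the relative weight
\[
\omega(n)=\exp\Big\{-L^2\Big[1-\cos\frac{\pi n}{2dL}\Big]\Big\},\qquad
\omega(n)\leq e^{-n^2/(2d^2)},\qquad\omega(1)\geq e^{-2}.
\]
With the condition $f$ on the outer boundary, the constrained partition function is, up to a factor independent of $f$,
\begin{equation}
\label{gas}
\widetilde Z[f]=\sum_{\mathbf n}Y(\mathbf n;f)\prod_v\omega(n_v)z_L(n_v).
\end{equation}
Here $Y$ is the partition function of the sea, including the integration over all $\theta_v$. Lemma~\ref{ineq}(a) gives
\begin{equation}
\label{comp}
z_{RL}(1)\geq\widetilde Z[f_1]/\widetilde Z[0],
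\end{equation}
where $f_1$ refers to the box of side $RL$.

\emph{Step 2: the denominator.} The integers $n_v$ enter $Y$ only as phases. Hence $Y(\mathbf n;0)\leq Y(\mathbf 0;0)$, and
\begin{equation}
\label{den}
\widetilde Z[0]\leq Y(\mathbf 0;0)\Big[1+\sum_{n\neq0}e^{-n^2/(2d^2)}z_L(n)\Big]^N .
\end{equation}
At fixed $R$ the last factor tends to $1$, by Lemma~\ref{rare} and dominated convergence.

\emph{Step 3: the wall.} In $\widetilde Z[f_1]$ we keep only the $N$ terms $\mathbf n=\mathbf e_v$, in which one island has $n_v=1$ and all the others have zero. Fix $v$. Join the closing bond of this island to the closing bond of the outer boundary by the following string, with coordinates understood up to one lattice spacing. It runs down by $L$, left between two rows of islands to $x_1=L$, down to $x_2=L$, right to $x_1=RL/2$, and down to the boundary. For large $R$ the rectangles around these five pieces lie in $S$. By Eq.~(\ref{string}), $F_S(a^{\rm str})\leq C_0$ for large $L$.

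\emph{Step 4: the vortex field.} Measure lengths in units of $L$, and let $(r,\varphi)$ be polar coordinates about the center of island $v$. We construct a multivalued Lipschitz function $u$ on the sea that increases by $2\pi/d$ around this island. On the boundary of island $v$ and on the outer boundary it must equal $2\pi/d$ times the normalized arc length. On the boundary of every other island it must be constant.

The two prescribed nonconstant boundary functions differ from $\varphi/d$ by periodic functions $p_{\rm in}(\varphi)$ and $p_{\rm out}(\varphi)$. These are bounded and Lipschitz, uniformly in $R$ and $v$, because the island lies in the middle third of the box. Set
\[
u_0=\varphi/d+\zeta(r)\,p_{\rm in}(\varphi)+[1-\zeta(8r/R)]\,p_{\rm out}(\varphi),
\]
where $\zeta$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|\nabla u_0|\leq C/r$ everywhere, and $|\nabla u_0|=1/(dr)$ for $2\leq r\leq R/8$.

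Around every other island $v'$, with center $c'$, take the concentric square of side $3$. In this square replace $u_0$ by $u_0(c')+\xi\,[u_0-u_0(c')]$, where $\xi$ is a fixed cutoff that vanishes on the island and equals $1$ on the boundary of the square. This adds at most $C|v-v'|^{-2}$ to the Dirichlet integral. The sum over $v'$ is at most $Cm^{-2}\ln R$, which is bounded. The resulting function $u$ has the required boundary values, and
\begin{equation}
\label{dir}
\int|\nabla u|^2\leq\frac{2\pi}{d^2}\ln R+C,
\end{equation}
with $C$ independent of $R$ and $v$.

\emph{Step 5: the cost of one position.} Cut $u$ along the string. The resulting branch equals $f_1$ on the outer boundary, $f_1$ plus a constant on island $v$, and a constant on each other island. Shift the spins of the sea by this branch and absorb the constants into the angles $\theta_{v'}$. For the appropriate orientation of the string, this turns $Y(\mathbf e_v;f_1)$ into $Y(\mathbf 0;0)$ with the phases $a^u+a^{\rm str}$ inserted. Fixing all $\theta_{v'}$ to zero is a further constraint. Therefore Lemma~\ref{ineq}(a,c) gives
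\[
-\ln\frac{Y(\mathbf e_v;f_1)}{Y(\mathbf 0;0)}\leq F_S(a^u+a^{\rm str})
\leq\Big(\sqrt{C_0}+\sqrt{Q_S(a^u)/2}\Big)^2 .
\]
By Lemma~\ref{smooth} and Eq.~(\ref{dir}), the upper limit of the right side as $L\to\infty$ is at most $(\pi\kappa/d^2+o(1))\ln R$, uniformly in $v$.

Inserting this estimate and Eq.~(\ref{den}) into Eqs.~(\ref{gas}) and~(\ref{comp}), we obtain
\[
\liminf_{L\to\infty}\frac{z_{RL}(1)}{z_L(1)}\geq e^{-2}N\,R^{-\pi\kappa/d^2-o(1)} .
\]
Since $N=R^{2-o(1)}$, this is Eq.~(\ref{flow}).
\end{pf}

Together with Propositions~\ref{walls} and~\ref{expo}, the theorem gives a statement whose only hypothesis is an inequality between the couplings.

\begin{corollary}
\label{gen}
Let $d\geq2$ and $T_d^*<T_{\rm BKT}J_d$. The interval $T_d^*<T\leq T_{\rm BKT}J_d$ belongs to $N_d$. On it, $g_d(x)\geq1/(8|x|)$ and $g_k$ decays exponentially for $d\nmid k$. Moreover, there is a finite $T_c\geq T_{\rm BKT}J_d$ such that
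\[
\Upsilon=0\ \text{ for }T>T_c,\qquad\Upsilon\geq2d^2T/\pi\ \text{ for all }T\leq T_c .
\]
Above $T_c$ every $g_k$, $k\geq1$, decays faster than any power.
\end{corollary}

\begin{pf}
The claims about the interval follow from Eq.~(\ref{xy}) and Propositions~\ref{walls} and~\ref{expo}. Put $T_c=\sup\{T:\Upsilon>0\}$. Since $\kappa$ is monotone, Theorem~\ref{jump} gives $\kappa\geq2d^2/\pi$ for $T_d^*<T<T_c$. By Eq.~(\ref{inf}), $T_c\leq\pi J^{\rm eff}/(2d^2)$. The bound on $\kappa$ extends to lower temperatures by monotonicity and to $T_c$ by upper semicontinuity. The last claim is Proposition~\ref{expo}.
\end{pf}

Finally we specialize to the biquadratic-bicubic model. Define
\begin{equation}
J_-=\frac{2T_{\rm BKT}\ln(1+\sqrt3)}{3+2T_{\rm BKT}\ln(1+\sqrt3)},\qquad
J_+=\frac{2}{2+T_{\rm BKT}\ln(1+\sqrt2)} .
\end{equation}
The numerical estimate $T_{\rm BKT}\approx0.893$~\cite{hase}, which is not used in the proofs, gives $J_-\approx0.374$ and $J_+\approx0.718$.

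\begin{corollary}
\label{zk}
Let $J_2=J$ and $J_3=1-J$ with $0<J<1$, and let all other couplings vanish.

(a) At any temperature, $g_1$ has a power-law lower bound if and only if both $g_2$ and $g_3$ do. This is the case for $T\leq T_{\rm BKT}\min(J,1-J)$, where also $\Upsilon\geq26T/\pi$. For $T>\min(T_2^*,T_3^*)$, $g_1$ decays exponentially.

(b) For $J<J_-$, the phase $N_3$ occurs on an interval of temperatures above the magnetic phase, and $\Upsilon$ jumps from zero to at least $18T_c/\pi$.

(c) For $J>J_+$, the phase $N_2$ occurs on an interval of temperatures above the magnetic phase, and $\Upsilon$ jumps from zero to at least $8T_c/\pi$.
\end{corollary}

\begin{pf}
Lemma~\ref{ineq}(d) with $k=3$, $l=2$ and $g_5\leq1$ gives $g_1\geq g_2^2g_3^2$. Conversely, $g_2\geq g_1^4$ and $g_3\geq g_1^9$. The two temperature ranges come from Eq.~(\ref{xy}) and Proposition~\ref{walls}(a).

The model arises from two independent layers ${\mathcal H}_2(\phi)+{\mathcal H}_3(\phi')$ by the constraints $\phi_x=\phi'_x$. Hence $\Upsilon$ is at least the sum of the moduli of the layers. For $T\leq T_{\rm BKT}\min(J,1-J)$ these are at least $8T/\pi$ and $18T/\pi$, by Corollary~\ref{gen} with $T_d^*=0$.

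Parts (b) and (c) are Corollary~\ref{gen} with $d=3$ and $d=2$.
\end{pf}

\section{Summary and discussion}

We have shown that free domain walls of angle $2\pi/d$ exclude all values of $\Upsilon/T$ strictly between $0$ and $2d^2/\pi$, in every $XY$ model with finitely many nonnegative harmonics. For ${\mathcal H}_2+{\mathcal H}_3$, the three ordered phases reported in Ref.~\cite{zuko} are now established, and the two nematic transitions carry jumps of at least four and nine times the Nelson-Kosterlitz value in the stated ranges of $J$. Corollary~\ref{gen} applies equally to the models ${\mathcal H}_1+{\mathcal H}_q$ of Refs.~\cite{kors,lee,pode,hubs,cano}.

The constant in Eq.~(\ref{main}) is optimal, given the critical value obtained in the preprint~\cite{oai}. The height coefficient of that work is $4\pi^2\kappa$ in our notation, and its critical value $8\pi$ means $\kappa=2/\pi$ for ${\mathcal H}_1$. Equality thus holds for ${\mathcal H}_d$ at its transition. In the competing model, monotonicity bounds $\kappa(T_c)$ by the value of $\kappa$ at $T=T_{\rm BKT}J_d$. Upper semicontinuity then shows that $\Upsilon(T_c)/T_c$ tends to $18/\pi$ as $J\to0$ and to $8/\pi$ as $J\to1$. This remark is the only place where a result of Ref.~\cite{oai} is used.

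The theorem also restricts the central part of the phase diagram in two ways. First, suppose that a phase $N_d$ occurs with $d\geq4$, so that $d$ divides neither $2$ nor $3$. Proposition~\ref{walls}(b) and Eq.~(\ref{xy}) then force $J_2,J_3<T/T_{\rm BKT}$. Since $2d^2T/\pi\leq4J_2+9J_3$, it follows that $d^2<13\pi/(2T_{\rm BKT})$, which is about $22.9$. With the accepted value of $T_{\rm BKT}$ this excludes all $d\geq5$, including the sixfold phase that the two couplings might suggest.

Second, by upper semicontinuity, $\Upsilon\geq18T/\pi$ at every limit point of $N_3$. This includes a point at which all four phases meet, if there is one. A half-vortex BKT line with $\Upsilon=8T/\pi$ therefore cannot reach such a point with a continuously varying jump. One alternative is a segment of direct transitions between the paramagnetic and magnetic phases, of the kind discussed for ${\mathcal H}_1+{\mathcal H}_2$ in Ref.~\cite{shi}. Our results do not decide whether it occurs.

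Several questions remain open. We have not proved equality in the jump at fixed $0<J<1$, a lower bound on $g_k$ matching Proposition~\ref{expo}, or the Ising and Potts exponents found numerically in Ref.~\cite{zuko}. We expect condition~(\ref{free}) to hold throughout the simulated nematic phases, but have verified it only for $T>T_d^*$. Our modulus is defined with fixed boundary spins. The modulus on a torus receives additional contributions from winding sectors~\cite{prok}, and we have not analyzed it.

\end{document}
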